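\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\linSpan}{span}
\newcommand{\argument}{\mathord{\,\cdot\,}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
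\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{openproblem}[theorem]{Open Problem}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp lattice criteria]{Sharp lattice criteria for extrapolation and negative Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arora, Gl\"uck, and Schwenninger proved that, for a positive $C_0$-semigroup on a Banach lattice $X$ with order continuous norm, the cone of the extrapolation space $X_{-1}$ spans a Banach lattice with order continuous norm. We show that, on an arbitrary Banach lattice, this conclusion holds if and only if the resolvent is order weakly compact. We also characterise when the span is a Dedekind complete Banach lattice, and prove that it is one whenever $X$ is Dedekind complete. Dedekind $\sigma$-completeness does not suffice for the lattice property, and every separable Banach lattice whose norm is not order continuous carries a positive semigroup for which the span is not a vector lattice. We answer both concluding problems of the above authors.

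Finally, for every open set $\Omega \subseteq \bbR^d$ and conjugate exponents $p,q \in (1,\infty)$, the cone of $W^{-k,p}(\Omega)$ spans a vector lattice if and only if the cone of $W^{k,q}_0(\Omega)$ is generating.
\end{abstract}


\maketitle

\section{Introduction}

Completing a Banach lattice in a weaker norm tends to destroy its lattice structure, because the closure of the cone need not generate the completion. A basic instance is the extrapolation space $X_{-1}$ of a positive $C_0$-semigroup on a Banach lattice $X$. B\'atkai, Jacob, Voigt, and Wintermayr \cite{BJVW} ordered this space by the closure $X_{-1,+}$ of $X_+$ for the purposes of perturbation theory, and the same order is used for positive control systems \cite{AGPS}.

Arora, Gl\"uck, and Schwenninger found that the lattice structure can survive on the span $V := X_{-1,+} - X_{-1,+}$. If $X$ has order continuous norm, then $V$ is a Banach lattice with order continuous norm that contains $X$ as an ideal \cite[Theorem~4.1]{AGS}. To our knowledge this is the strongest general result so far. Its proof obtains the modulus as a weak limit and depends on the weak compactness of order intervals. In \cite[Open Problems~5.1]{AGS} it is asked, in an abstract setting, whether order continuity can be (a)~omitted, or at least (b)~replaced by compactness of the embedding.

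In Section~\ref{sec:extrapolation} we give necessary and sufficient conditions that are valid on every Banach lattice (Theorem~\ref{thm:main}). The span $V$ is a Dedekind complete Banach lattice precisely when the increasing order bounded nets of $X$ have suprema in $X_{-1}$. It is a Banach lattice with order continuous norm precisely when the resolvent is order weakly compact. The latter covers all semigroups with compact resolvent and all strong Feller semigroups. Moreover, if $X$ is merely Dedekind complete, then $V$ is a Banach lattice that contains $X$ as an ideal, whatever the semigroup (Corollary~\ref{cor:dedekind}).

Section~\ref{sec:necessity} shows that little room is left. Among separable Banach lattices, those with order continuous norm are the only ones on which $V$ is always a lattice (Theorem~\ref{thm:separable}), so the answer to problem~(a) is negative. Dedekind completeness cannot be relaxed to Dedekind $\sigma$-completeness (Example~\ref{exa:sigma}). Problem~(b) has a positive answer for extrapolation spaces by Theorem~\ref{thm:main}, but a negative one in the abstract setting (Example~\ref{exa:compact}).

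The other subject of \cite{AGS} is the Sobolev space $W^{-k,p}(\Omega) = W^{k,q}_0(\Omega)'$. Its cone is shown there to span a KB-space if $\Omega = \bbR^d$, or if $\Omega$ is bounded, has continuous boundary, and the cone of $W^{k,q}_0(\Omega)$ is generating \cite[Theorems~3.1 and~3.2]{AGS}. In Section~\ref{sec:sobolev} we remove both geometric assumptions and prove that the remaining one is necessary.

The method of Section~\ref{sec:extrapolation} comes from potential theory. It is modelled on Mokobodzki's theorem on reduced functions and on the proof that an $H$-cone is a lattice in its specific order; see Boboc, Bucur, and Cornea \cite{BBC75, BBC81}. The resolvents of that theory consist of kernels and hence respect monotone limits. Our operators need not do so, and we have to take infima in a space that is not a lattice, so we give all arguments in full.

\subsection*{Preliminaries}

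All spaces are real, except for complexifications when we speak of analytic semigroups. We use the terminology of \cite{AGS} and refer to \cite{AT, MN, Schaefer} for the general theory. If $Z$ is an ordered Banach space, then $\linSpan(Z_+)$ is a Banach space for the norm
\[
    z \mapsto \inf\{\norm{z_1} + \norm{z_2} : \, z_1, z_2 \in Z_+, \ z = z_1 - z_2\},
\]
which agrees with the norm of $Z$ on $Z_+$. We shall use three facts.
\begin{enumerate}[label=(F\arabic*)]
    \item\label{F:renorm}
    If $Z_+$ is normal and $\linSpan(Z_+)$ is a vector lattice, then it is a Banach lattice for a norm equivalent to the above one \cite[Lemma~2.4]{AGS}. Whenever we call the span a Banach lattice, we refer to such a norm.

    \item\label{F:monotone}
    An increasing net in $\linSpan(Z_+)$ that converges in $Z$ also converges in $\linSpan(Z_+)$ \cite[Lemma~2.2]{AGS}.

    \item\label{F:sup}
    A vector of $Z$ that is comparable to an element of $\linSpan(Z_+)$ lies in $\linSpan(Z_+)$. So for non-empty subsets of the span, suprema in the span and suprema in $Z$ are the same thing.
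\end{enumerate}
A vector lattice is \emph{Dedekind complete} if each non-empty subset that is bounded above has a supremum, and \emph{Dedekind $\sigma$-complete} if this holds for countable subsets. An operator on a Banach lattice is \emph{order weakly compact} if it maps order intervals to relatively weakly compact sets \cite{Dodds}. The norm of a Banach lattice is order continuous if and only if all order intervals are weakly compact, if and only if all order bounded disjoint sequences tend to $0$ \cite[Theorem~2.4.2]{MN}.

\section{Extrapolation spaces over arbitrary Banach lattices}
\label{sec:extrapolation}

Let $A$ generate a positive $C_0$-semigroup on a Banach lattice $X$ and fix a number $\lambda$ above the growth bound. The space $X_{-1}$ is the completion of $X$ for the norm $\norm{x}_{-1} := \norm{(\lambda - A)^{-1}x}$. The closure $X_{-1,+}$ of $X_+$ is a cone with $X_{-1,+} \cap X = X_+$ \cite[Proposition~2.3]{BJVW}. The resolvent $(\lambda-A)^{-1}$ extends to a positive isometric bijection $R \colon X_{-1} \to X$; in particular, $X_{-1,+}$ is normal. We keep writing $V := \linSpan(X_{-1,+})$.

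\begin{theorem}
    \label{thm:main}
    For every positive $C_0$-semigroup on a Banach lattice $X$ the following holds.
    \begin{enumerate}[\upshape (a)]
        \item
        Let $\emptyset \ne M \subseteq X_{-1}$ have a non-empty set $U$ of upper bounds. Then $M$ has a supremum in $X_{-1}$ if and only if $RU$ has an infimum in $X$. In particular, $V$ is a Banach lattice if and only if $\{Rw : w \ge \pm z\}$ has an infimum in $X$ for each $z \in V$. In this case the embedding $X \to V$ is a lattice homomorphism.

        \item
        The space $V$ is a Dedekind complete Banach lattice if and only if every increasing order bounded net in $X$ has a supremum in $X_{-1}$.

        \item
        The following are equivalent.
        \begin{enumerate}[\upshape (i)]
            \item $V$ is a Banach lattice with order continuous norm.
            \item The resolvent $(\lambda - A)^{-1} \colon X \to X$ is order weakly compact.
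            \item Every increasing order bounded sequence in $X$ converges in $X_{-1}$.
        \end{enumerate}
    \end{enumerate}
\end{theorem}

\begin{corollary}
    \label{cor:dedekind}
    If $X$ is Dedekind complete, then for every positive $C_0$-semigroup on $X$ the space $V$ is a Dedekind complete Banach lattice, the embedding $X \to V$ is a lattice homomorphism, and $X$ is a lattice ideal in $V$.
\end{corollary}

The proofs rest on three lemmas. Replacing $A$ with $A - \lambda$, we assume in them that $\lambda = 0$. For $\alpha > 0$ let $R_\alpha \colon X_{-1} \to X$ be the extension of $(\alpha - A)^{-1}$ and put $P_\alpha := \alpha R_\alpha$. These operators are positive and commute with each other and with $R$. As $\alpha \to \infty$, one has $P_\alpha \to \id$ strongly on $X$ and on $X_{-1}$. The resolvent identity gives
\begin{equation}
    \label{eq:resolvent}
    \begin{gathered}
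        R - P_\alpha R = R_\alpha,
        \qquad
        \alpha R_\beta + (\beta - \alpha) R_\beta P_\alpha = P_\alpha,
        \\
        (\beta-\alpha) R_\beta (\id - P_\alpha) = P_\beta - P_\alpha.
    \end{gathered}
\end{equation}
We call $h \in X_{-1}$ \emph{supermedian} if $P_\alpha h \le h$ for all $\alpha > 0$.

\begin{lemma}
    \label{lem:basic}
    \leavevmode
    \begin{enumerate}[\upshape (a)]
        \item A vector $z \in X_{-1}$ is positive if and only if $Rz$ is supermedian.
        \item If $h$ is supermedian, then $h \ge 0$ and $P_\alpha h \le P_\beta h$ for $\alpha \le \beta$.
        \item If $h_1, h_2$ are supermedian and $h_1 + h_2 \in X$, then $h_1 \in X$.
        \item For $x,y \in X$, the vector $x \vee y$ is also the supremum of $x$ and $y$ in $X_{-1}$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (a) By~\eqref{eq:resolvent}, $Rz$ is supermedian if and only if $R_\alpha z \ge 0$ for all $\alpha$. Since $\alpha R_\alpha z \to z$, this is equivalent to $z \ge 0$.

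    (b) For the first claim let $\alpha \downarrow 0$ in $P_\alpha h \le h$. The second one follows from the last identity in~\eqref{eq:resolvent}.

    (c) By~(b) we have $0 \le (P_\beta - P_\alpha) h_1 \le (P_\beta - P_\alpha)(h_1 + h_2)$ in $X$ for $\alpha \le \beta$. Hence $(P_n h_1)$ is a Cauchy sequence in $X$. Its limit is $h_1$.

    (d) If $w \in X_{-1}$ dominates $x$ and $y$, then $P_\alpha w \ge P_\alpha x \vee P_\alpha y$. Let $\alpha \to \infty$.
\end{proof}

In the next two lemmas, $W$ stands for either of the spaces $X$ and $X_{-1}$, and $\inf_W$ denotes the infimum in $W$.

\begin{lemma}
    \label{lem:lowering}
    Let $h \in W$ and $u \in X$ be supermedian and let $\alpha > 0$. If
    \[
        g := \inf\nolimits_W \{h, \ P_\alpha h + u - P_\alpha u\}
    \]
    exists, then $g$ is supermedian.
\end{lemma}

\begin{proof}
    Put $f := P_\alpha h + u - P_\alpha u$ and let $\beta > 0$. As $P_\beta g \in X \subseteq W$ and $P_\beta g \le P_\beta h \le h$, it suffices to prove $P_\beta g \le f$. For $\beta \le \alpha$ we have $P_\beta g \le P_\beta h \le P_\alpha h \le f$. For $\beta > \alpha$ we apply $R_\beta$ to the inequality $\beta g \le \alpha h + (\beta - \alpha) f$ and obtain from~\eqref{eq:resolvent}
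    \begin{align*}
        P_\beta g
        &\le \big(\alpha R_\beta + (\beta-\alpha) R_\beta P_\alpha\big) h + (\beta-\alpha) R_\beta (u - P_\alpha u) \\
        &= P_\alpha h + P_\beta u - P_\alpha u
        \le f. \qedhere
    \end{align*}
\end{proof}

\begin{lemma}
    \label{lem:criterion}
    Let $\calC$ be a set with $X \subseteq \calC \subseteq W$ such that $\inf_W\{h,x\}$ exists and lies in $\calC$ for all $h \in \calC$ and $x \in X$. Let $\emptyset \ne M \subseteq X_{-1}$ be bounded above and put
    \[
        \calH := \{h \in \calC : \, h - Rm \text{ is supermedian for all } m \in M\}.
    \]
    If $h_0 := \inf_W \calH$ exists and lies in $\calC$, then $M$ has a supremum in $X_{-1}$.
\end{lemma}

\begin{proof}
    For $m \in M$, $h \in \calH$, and $\beta > 0$ one has
    \[
        Rm + P_\beta(h_0 - Rm) \le Rm + P_\beta(h - Rm) \le h.
    \]
    The left hand side lies in $X$ and is therefore dominated by $h_0$. This shows that $h_0 \in \calH$.

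    Let $w$ be any upper bound of $M$ and put $u := Rw$. For $\alpha > 0$ consider
    \[
        g := \inf\nolimits_W\{h_0, \ P_\alpha h_0 + u - P_\alpha u\} \in \calC.
    \]
    For each $m \in M$ the vectors $h_0 - Rm$ and $u - Rm$ are supermedian, and
    \[
        g - Rm = \inf\nolimits_W \big\{h_0 - Rm, \ P_\alpha(h_0 - Rm) + (\id - P_\alpha)(u - Rm)\big\}.
    \]
    So $g \in \calH$ by Lemma~\ref{lem:lowering}, and thus $h_0 \le g \le P_\alpha h_0 + u - P_\alpha u$. As $\alpha$ was arbitrary, $u - h_0$ is supermedian.

    The sum of the supermedian vectors $h_0 - Rm$ and $u - h_0$ lies in $X$. Lemma~\ref{lem:basic}(c) gives $h_0 \in X$, say $h_0 = Rs$. Now $R(s-m)$ and $R(w-s)$ are supermedian, so $m \le s \le w$. Since $s$ depends neither on $m$ nor on $w$, it is the supremum of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    (a) If $s = \sup M$ exists, then $Rs$ is the least element of $RU$. For the converse apply Lemma~\ref{lem:criterion} with $\calC = W = X$; in this case $\calH = RU$ by Lemma~\ref{lem:basic}(a). The other claims follow from \ref{F:renorm}, \ref{F:sup}, and Lemma~\ref{lem:basic}(d).

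    (b) The condition is necessary by~\ref{F:sup}. Assume that it holds, and let $\emptyset \ne D \subseteq X$ be bounded below in $X$. The finite infima of elements of $D$ form a decreasing net in $X$, which has the same lower bounds in $X_{-1}$ as $D$ by Lemma~\ref{lem:basic}(d). A tail of this net is order bounded, so $D$ has an infimum in $W := X_{-1}$. Let $\calC$ be the set of all infima that arise in this way. Then $X \subseteq \calC$, and for $h = \inf_W D$ and $x \in X$ we have $\inf_W\{h,x\} = \inf_W (D \cup \{x\}) \in \calC$.

    Let $M$ and $\calH$ be as in Lemma~\ref{lem:criterion} and fix $m \in M$. The set $\calH$ contains $Rw$ for each upper bound $w$ of $M$, so it is non-empty. Write each $h \in \calH$ as $h = \inf_W D_h$ with $D_h \subseteq X$. As $h \ge Rm$ by Lemma~\ref{lem:basic}(b), the union of all $D_h$ is bounded below by $Rm \in X$. Its infimum in $W$ lies in $\calC$ and is the infimum of $\calH$. Hence $M$ has a supremum. Since any two elements of $V$ have an upper bound, $V$ is a Dedekind complete vector lattice, and~\ref{F:renorm} applies.

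    (c) ``(i) $\Rightarrow$ (ii)'': Each order interval of $X$ is contained in an order interval of $V$. The latter is weakly compact, and $R \colon V \to X$ is bounded.

    ``(ii) $\Rightarrow$ (iii)'': If $(x_n)$ is increasing and order bounded in $X$, then $(Rx_n)$ is increasing and has a weak cluster point. By Dini's theorem it converges in norm, which means that $(x_n)$ converges in $X_{-1}$.

    ``(iii) $\Rightarrow$ (i)'': An increasing net that is not Cauchy contains an increasing sequence that is not Cauchy. So every increasing order bounded net in $X$ converges in $X_{-1}$, and the limit is its supremum because the cone is closed. By~(b), $V$ is a Banach lattice. Let $(z_j)$ be an increasing net in $V$ with $0 \le z_j \le y$. Then
    \[
        \norm{z_j - P_\alpha z_j}_{-1} = \norm{R_\alpha z_j} \le \norm{R_\alpha y} = \norm{y - P_\alpha y}_{-1} \to 0
        \qquad (\alpha \to \infty)
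    \]
    uniformly in $j$. For fixed $\alpha$, the net $(P_\alpha z_j)$ is increasing and order bounded in $X$, hence convergent in $X_{-1}$. Thus $(z_j)$ converges in $X_{-1}$, and by~\ref{F:monotone} in $V$.
\end{proof}

For order continuous norms, the ideal property in Corollary~\ref{cor:dedekind} is derived in \cite{AGS} from \cite[Theorem~2.5]{AGPS}, which needs $X$ to be an ideal in $X''$. We use instead the Grothendieck property of principal ideals, in the manner of Lotz \cite{Lotz}.

\begin{proof}[Proof of Corollary~\ref{cor:dedekind}]
    In Theorem~\ref{thm:main}(a), the set $RU$ is bounded below by $Rm$ for any $m \in M$, so it has an infimum in $X$. It only remains to prove that $z \in X$ whenever $z \in X_{-1}$ and $0 \le z \le x \in X$.

    Put $y_n := P_n z \wedge x \in [0,x]$. From $0 \le P_n z - y_n \le (P_n x - x)^+$ we see that $y_n \to z$ in $X_{-1}$. The principal ideal $X_x$ is a Dedekind complete AM-space with unit. By Grothendieck's theorem \cite[Theorem~II.10.4]{Schaefer}, every weak${}^*$-null sequence in its dual is weakly null. Let $\iota \colon X_x \to X$ be the inclusion and let $y'' \in (X_x)''$ be a weak${}^*$-cluster point of $(y_n)$. Since $P_m y_n \to P_m z$ in $X$ for each $m$, we have
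    \[
        \langle y'', (P_m \iota)' \xi \rangle = \langle \xi, P_m z \rangle
        \qquad \text{for all } \xi \in X'.
    \]
    Let $m_j, n_j \to \infty$ and let $(\xi_j)$ be bounded in $X'$. The functionals $((P_{m_j} - P_{n_j})\iota)' \xi_j$ are weak${}^*$-null, hence weakly null. Testing against $y''$ gives $\langle \xi_j, P_{m_j} z - P_{n_j} z\rangle \to 0$. So $(P_n z)$ is a Cauchy sequence in $X$, and $z \in X$.
\end{proof}

\begin{examples}
    (a) The conditions of Theorem~\ref{thm:main}(c) hold if $X$ has order continuous norm. They also hold on every Banach lattice if the resolvent is weakly compact, in particular if the embedding $X \to X_{-1}$ is compact. This explains the lattice structure in \cite[Examples~5.1 and~5.3]{BJVW}, which motivated \cite[Open Problem~5.1(b)]{AGS}.

    (b) Let $X = C_0(L)$ for a locally compact Hausdorff space $L$. By the Riesz representation theorem, $Rf$ is defined pointwise for bounded Borel functions $f$. Assume the \emph{strong Feller property} that all these functions $Rf$ are continuous. If $0 \le f_n \le g$ in $X$ and $f_n \uparrow f$ pointwise, then $Rf_n \uparrow Rf \in C_0(L)$, and the convergence is uniform by Dini's theorem. So $V$ is a Banach lattice with order continuous norm. This applies to the heat semigroup on $C_0(\bbR^d)$ and to the shift semigroup on $C_0(\bbR)$, where the norm of $X$ is not order continuous and the resolvent is not compact.
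\end{examples}

\begin{remark}
    If $X$ is separable, the conditions in parts~(b) and~(c) of Theorem~\ref{thm:main} are equivalent. Indeed, if all increasing order bounded sequences in a separable ordered Banach space with normal cone have suprema, then they converge \cite[Theorem~3.1]{Glueck}. This can be applied to $X_{-1}$.
\end{remark}

\section{Necessity of the assumptions}
\label{sec:necessity}

We first prove a converse of \cite[Theorem~4.1]{AGS} for separable spaces.

\begin{theorem}
    \label{thm:separable}
    For a separable Banach lattice $X$ the following are equivalent.
    \begin{enumerate}[\upshape (i)]
        \item The norm of $X$ is order continuous.
        \item For every positive $C_0$-semigroup on $X$, the span of $X_{-1,+}$ is a vector lattice.
        \item For every positive and bounded analytic $C_0$-semigroup on $X$, the span of $X_{-1,+}$ is a vector lattice.
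    \end{enumerate}
\end{theorem}

\begin{proof}
    Only ``(iii) $\Rightarrow$ (i)'' is left to prove. Assume that the norm is not order continuous. Then there are $\varepsilon > 0$ and a disjoint sequence $(x_n)$ in an order interval $[0,x]$ with $\norm{x_n} > 3\varepsilon$ for all $n$.

    \emph{Step 1: A dense sublattice of continuous functions.}
    Let $(f_j)$ be dense in the unit ball of $X$ and put $e := x + \sum_j 2^{-j} \modulus{f_j}$. In the principal ideal $X_e$ with its gauge norm, the vectors $e$, $x_n$, $f_j$ generate a separable closed sublattice. By Kakutani's theorem we identify it with $C(K)$ for an infinite compact metric space $K$, with $e = \one$. Thus $C(K)$ is a dense sublattice of $X$. We write $\norm{\argument}$ for the norm of $X$. Multiplication by $g \in C(K)$ extends to an operator on $X$ of norm at most $\norm{g}_\infty$. For open $O \subseteq K$ put
    \[
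        \gamma(O) := \sup\{\norm{f} : \, f \in C(K), \ 0 \le f \le \one, \ \supp f \subseteq O\}.
    \]
    Fix a non-isolated point $\kappa \in K$, let $\rho$ be the distance to $\kappa$, and set $D_r := \{0 < \rho < r\}$.

    \emph{Step 2: There are $\delta > 0$ and pairwise disjoint non-empty open sets $G_1$, $H_1$, $G_2$, $H_2, \dots$ such that $\gamma(H_k) > \delta$ for all $k$ and one of the following holds:}
    \begin{enumerate}[\upshape (I)]
        \item $\gamma(G_k) > \delta$ and $G_k \cup H_k \subseteq D_{1/k}$ for all $k$;
        \item $\gamma(G_k) \le 2^{-k}$ for all $k$.
    \end{enumerate}
    Suppose first that $\inf_r \gamma(D_r) > \delta$ for some $\delta > 0$. Every compact subset of $D_r$ lies in an annulus $\{r' < \rho < r\}$ with $r' > 0$. So we can recursively choose disjoint annuli that satisfy~(I).

    Otherwise $\gamma(D_r) \to 0$ as $r \downarrow 0$. Put $\delta := \varepsilon$ and fix $r > 0$ with $\gamma(D_{3r}) \le \delta$. Let $\chi \in C(K)$ take values in $[0,1]$, equal $1$ on $\{\rho \le 2r\}$, and have support in $\{\rho < 3r\}$. After deleting at most one term we have $x_n(\kappa) = 0$ for all $n$. The function $y_n := (x_n - \delta \one/\norm{\one})^+$ has norm greater than $2\delta$ and support in $\{x_n > 0\}$. Hence $\chi y_n$ has support in $D_{3r}$, and so $\norm{(\one - \chi) y_n} > \delta$. Thus the disjoint open sets $H_n := \{x_n > 0\} \cap \{\rho > r\}$ satisfy $\gamma(H_n) > \delta$. Since $\kappa$ is not isolated, $D_r$ contains disjoint non-empty annuli $G_k$ that satisfy~(II).

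    \emph{Step 3: The semigroup.}
    Choose $a_k, b_k \in C(K)_+$ with $\norm{a_k} = \norm{b_k} = 1$ and with supports in $G_k$ and $H_k$ respectively, such that $b_k \le \one/\delta$. Composing positive norming functionals with cut-off functions, we find $\varphi_k, \psi_k \in X'_+$ of norm $1$ such that $\varphi_k(a_k) = \psi_k(b_k) = 1$ and such that their restrictions to $C(K)$ are measures with compact supports in $G_k$ and $H_k$ respectively. Let $g_k \in C(K)$ take values in $[0,1]$, have support in $G_k$, and equal $1$ on the supports of $a_k$ and $\varphi_k$. Choose $h_k$ in the same way for $H_k$, $b_k$, $\psi_k$. Put
    \[
        v_k := b_k - a_k, \qquad \chi_k := g_k + h_k, \qquad \theta_k := \varphi_k + \psi_k, \qquad \bar\theta_k := \theta_k / \theta_k(\one).
    \]
    Since $\theta_k(\one) \ge \psi_k(\delta b_k) = \delta$, we have $\lVert \bar\theta_k \rVert \le 2/\delta$. Define bounded operators on $X$ by
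    \[
        B_k f :=
        \begin{cases}
            \chi_k \cdot \big(\bar\theta_k(f) \one - f\big) & \text{in case (I)}, \\
            \varphi_k(f)\, b_k - g_k f & \text{in case (II)}.
        \end{cases}
    \]
    In both cases $\id + B_k \ge 0$, $B_k v_k = -v_k$, $B_k' \theta_k = 0$, and $B_k'$ leaves $\linSpan\{\varphi_k, \psi_k\}$ invariant. For $j \ne k$, disjointness of the supports gives $B_j B_k = 0$, $B_j v_k = 0$, and $B_j' \varphi_k = B_j' \psi_k = 0$. Differentiating in $s$, one verifies that $S_k(s) := e^{sB_k} - \id$ acts on $f \in C(K)$ by
    \[
        S_k(s) f =
        \begin{cases}
            (\one - e^{-s\chi_k}) \big(\bar\theta_k(f) \one - f\big) & \text{in case (I)}, \\
            (1 - e^{-s})\, \varphi_k(f)\, b_k - (\one - e^{-s g_k}) f & \text{in case (II)}.
        \end{cases}
    \]
    Let $\re s \ge 0$. The function $S_k(s) f$ has support in $G_k \cup H_k$ and modulus at most $2\modulus{f} + 4\delta^{-1}\norm{f} \one$. Hence the operators
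    \[
        T_n(t) := \exp\Big(t \sum_{k \le n} 2^k B_k\Big) = \id + \sum_{k \le n} S_k(2^k t)
    \]
    are bounded uniformly in $n$ and in $\re t \ge 0$. They are positive for $t \ge 0$.

    For $f \in C(K)$, the series $\sum_k S_k(2^k t) f$ converges in norm, uniformly for $\re t \ge 0$. In case~(I) this is because the terms have disjoint supports and $\sup_s \norm{S_k(s) f}_\infty \to 0$, by the continuity of $f$ at $\kappa$. In case~(II) we have $\modulus{\varphi_k(f)} \le \norm{g_k f} \le \gamma(G_k) \norm{f}_\infty$ and therefore $\norm{S_k(s) f} \le 4 \cdot 2^{-k} \norm{f}_\infty$. By density, $T_n(t)$ converges strongly, uniformly for $\re t \ge 0$. The limit $T$ is a positive and bounded analytic $C_0$-semigroup.

    \emph{Step 4: The span is not a lattice.}
    Define $\norm{\argument}_{-1}$ with $\lambda = 1$. From $T(t) v_k = e^{-2^k t} v_k$ we get $\norm{v_k}_{-1} \le 2^{1-k}$. The dual of $(1-A)^{-1}$ is injective and leaves $\linSpan\{\varphi_k, \psi_k\}$ invariant, so its range contains $\varphi_k$ and $\psi_k$. These therefore extend to bounded positive functionals on $X_{-1}$. As $T(t)' \theta_k = \theta_k$, the extension of $\theta_k$ has norm at most $2$.

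    For $N \subseteq \bbN$ let $z_N := \sum_{k \in N} v_k \in X_{-1}$. Then $z_N \le \one/\delta$, so $z_N \in V$. Suppose that $V$ is a vector lattice and let $w_N$ be the positive part of $z_N$. If $k \notin N$, then $(\one - \chi_k)/\delta$ dominates $z_N$ and $0$, hence $w_N$, and so $\theta_k(w_N) = 0$. If $k \in N$, then
    \[
        \theta_k(w_N) \ge \psi_k(w_N) \ge \psi_k(z_N) = 1.
    \]
    Thus the uncountably many vectors $w_N$ have mutual distance at least $1/2$ in the separable space $X_{-1}$, a contradiction.
\end{proof}

\begin{example}
    On the space $c$ of convergent sequences, take $G_k = \{2k-1\}$ and $H_k = \{2k\}$ in case~(I). The resulting semigroup preserves $x_{2k-1} + x_{2k}$ and multiplies $x_{2k-1} - x_{2k}$ by $e^{-2^k t}$. So the lattice property already fails for this Markov semigroup.
\end{example}

Without separability, a converse remains true after adding a copy of $c_0$.

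\begin{proposition}
    \label{prop:stable}
    Let $X$ be a Banach lattice. If $V$ is a vector lattice for every positive $C_0$-semigroup on $X \oplus c_0$, then $X$ is Dedekind $\sigma$-complete.
\end{proposition}

\begin{proof}
    Let $b_k \in X_+$ be such that the partial sums $s_n := \sum_{k \le n} b_k$ are bounded above. We have to find their supremum. For $y \in c_0$ the series $\sum_k y_k b_k$ converges in norm, and
    \[
        T(t)(x,y) := \Big(x + \sum_k (1 - e^{-2^k t})\, y_k b_k, \ (e^{-2^k t} y_k)_k\Big)
    \]
    defines a bounded positive $C_0$-semigroup. For $n \ge 0$ put $Q_n(x,y) := x + \sum_{k > n} y_k b_k$. We have $Q_0 T(t) = Q_0$, and the coordinate functionals $y_k$ are eigenvectors of the dual semigroup. So all $Q_n$ extend to bounded operators from the extrapolation space to $X$, with $0 \le Q_n \le Q_0$.

    Let $e_k$ be the $k$-th unit vector and $v_k := (b_k, -e_k)$. Then $T(t) v_k = e^{-2^k t} v_k$, so $z := \sum_k v_k$ converges in the extrapolation space. For every upper bound $b \in X$ of $(s_n)$ we have $z \le (b,0)$. Hence $z \in V$, and $s_n = Q_n z \le Q_n z^+ \le Q_0 z^+ \le b$. Thus $Q_0 z^+ = \sup_n s_n$.
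\end{proof}

If $X$ admits a strictly positive functional, then Dedekind $\sigma$-completeness implies Dedekind completeness, so Corollary~\ref{cor:dedekind} turns Proposition~\ref{prop:stable} into an equivalence. In general, countable suprema are not enough.

\begin{example}
    \label{exa:sigma}
    \emph{There is a positive $C_0$-semigroup on a Dedekind $\sigma$-complete Banach lattice for which $V$ is not a vector lattice.}

    Let $\Gamma$ be the disjoint union of the set $\omega_1$ of countable ordinals and an uncountable set $\Gamma_0$. Let $E \subseteq \ell^\infty(\Gamma)$ consist of the functions that are constant outside a countable set. Both $E$ and $X := \ell^1(\bbN; E)$ are Dedekind $\sigma$-complete Banach lattices. For $0 < \xi < \omega_1$ choose an ultrafilter $\mathcal{U}_\xi$ on $[0,\xi)$ that contains $[\eta, \xi)$ for all $\eta < \xi$. Put $(Kf)(\xi) := \lim_{\mathcal{U}_\xi} f$ for these $\xi$, and $Kf := f$ on $\{0\} \cup \Gamma_0$. Then $K$ is a positive contraction on $E$ with $K \one = \one$.

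    On $X$ let $(Dx)_n := 4^n x_n$, with maximal domain, and $(Lx)_n := K x_{n+1}$. Consider $A := -D + \frac12 LD$, that is,
    \[
        (Ax)_n = 4^n (2K x_{n+1} - x_n).
    \]
    We have $\int_0^\infty \lVert \frac12 LD e^{-tD} x \rVert \dx t \le \frac12 \norm{x}$ on the domain of $D$. So $A$ generates a $C_0$-semigroup by the Miyadera--Voigt theorem \cite[Corollary~III.3.16]{EN}. For all $\mu \ge 0$, a Neumann series shows that $\mu - A$ has a positive inverse; hence the semigroup is positive. The operator $(-A)^{-1}$ extends to an isomorphism $X_{-1} \to X$ that maps $X_{-1,+}$ onto the closure of $(-A)^{-1} X_+$. This closure is
    \[
        \calE := \{u \in X_+ : \, u_n \ge 2K u_{n+1} \text{ for all } n\}.
    \]
    Indeed, $\calE$ is closed and contains $(-A)^{-1} X_+$, and $-A$ maps each truncation $(u_1, \dots, u_n, 0, \dots)$ of $u \in \calE$ into $X_+$.

    For $f \in E$ write $\hat f := (2^{-n} f)_n$. Then $\hat f \in \calE$ if and only if $f \ge 0$ and $f \ge Kf$. This holds for $f_1 := \one$ and $f_2 := \one - \one_{\{0\}}$. Suppose that $\hat f_1$ and $\hat f_2$ have an infimum $u$ for the order given by $\calE$. Then $u$, $\hat f_1 - u$, and $\hat f_2 - u$ lie in $\calE$. It follows that $u_n = 2K u_{n+1}$ and $u_n(0) = 0$ for all $n$. By transfinite induction on $\xi$ we get $u_n(\xi) = 0$ for all $n$ and all $\xi < \omega_1$. So $u_1$ vanishes outside a countable set. On the other hand, for each $\tau \in \Gamma_0$ the function $f := \one_{\{\tau\}}$ is fixed by $K$, so that $\hat f$ is a lower bound of $\hat f_1$ and $\hat f_2$. Hence $u_1 \ge 1/2$ on all of $\Gamma_0$, a contradiction.
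\end{example}

We turn to \cite[Open Problems~5.1]{AGS}. There one is given a Banach lattice $X$, an ordered Banach space $Z$, a positive bijection $S \colon Z \to X$, and positive operators $J \colon X \to Z$ and $R_n \colon Z \to X$, all bounded, such that $J R_n \to \id_Z$ strongly and, optionally, $R_n J \to \id_X$ strongly. Problem~(a) asks whether $\linSpan(Z_+)$ must be a vector lattice. Extrapolation spaces satisfy all these assumptions, so Theorem~\ref{thm:separable} answers this in the negative. Problem~(b) asks the same for compact $J$. By Theorem~\ref{thm:main}(c) no semigroup yields a counterexample, but an abstract one exists.

\begin{example}
    \label{exa:compact}
    \emph{All assumptions of \cite[Open Problem~5.1(b)]{AGS}, including the optional one, can hold while $\linSpan(Z_+)$ is not a vector lattice.}

    For $v \in c$ let $E_n v := (v_1, \dots, v_{n-1}, v_n, v_n, \dots)$. Let $Y$ be the $c_0$-sum of the finite-dimensional lattices $E_n c$; it is lattice isomorphic to $c_0$. We order $Z_1 := c \oplus Y$ by the closed cone
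    \[
        \Big\{(v,u) : \, u \ge 0 \text{ and } v \ge \sum_{m \le n} 2^m u_m \text{ for all } n\Big\} \subseteq c_+ \times Y_+.
    \]
    Define $J_1 \colon Y \to Z_1$ and $R_{1,n} \colon Z_1 \to Y$ by
    \begin{align*}
        J_1 x &:= \Big(\sum_m 2^{-m} x_m, \ (4^{-m} x_m)_m\Big), \\
        R_{1,n}(v,u) &:= (4u_1, \dots, 4^{n-1} u_{n-1}, 2^n r_n, 0, \dots),
    \end{align*}
    where $r_n := E_n\big(v - \sum_{m<n} 2^m u_m\big) = E_n v - \sum_{m<n} 2^m u_m$. These operators are positive and $J_1$ is compact. Since $\norm{u_m} \to 0$, we have $2^{-n} r_n \to 0$. Therefore
    \begin{align*}
        J_1 R_{1,n}(v,u) &= \big(E_n v, \, (u_1, \dots, u_{n-1}, 2^{-n} r_n, 0, \dots)\big) \to (v,u), \\
        R_{1,n} J_1 x &= \Big(x_1, \dots, x_{n-1}, E_n \sum_{m \ge n} 2^{n-m} x_m, 0, \dots\Big) \to x.
    \end{align*}
    To obtain $S$ we add a second summand. The compact operator $J_2 \colon c \to c_0$, $x \mapsto (x_k/k)$, and the operators $R_{2,n} \colon c_0 \to c$, $y \mapsto (y_1, 2y_2, \dots, n y_n, n y_n, \dots)$, are positive, and both of their products tend strongly to the identity. Put
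    \[
        X := Y \oplus c, \quad Z := Z_1 \oplus c_0, \quad J := J_1 \oplus J_2, \quad R_n := R_{1,n} \oplus R_{2,n}.
    \]
    If $\Phi \colon Y \oplus c_0 \to Y$ is a lattice isomorphism, then $S(v,u,y) := (\Phi(u,y), v)$ is a positive bijection $Z \to X$.

    Let $u_m := 2^{-m} e_{m-1}$ for even $m$ and $u_m := 0$ for odd $m$, and let $\chi$ be the indicator function of the odd numbers. For $v \in c$ we have $(v,u,0) \ge 0$ if and only if $v \ge \chi$. In this case $(v,u,0)$ dominates both $0$ and $z := (0,u,0)$; in particular $z \in \linSpan(Z_+)$. A supremum of $z$ and $0$ would be of the form $(v',u,0)$ with $\chi \le v' \le v$ for all these $v$. This forces $v' = \chi$, which is not in $c$.
\end{example}

\section{Negative Sobolev spaces on arbitrary open sets}
\label{sec:sobolev}

Let $p,q \in (1,\infty)$ be conjugate exponents, let $d,k \ge 1$ be integers, and let $\Omega \subseteq \bbR^d$ be non-empty and open. The space $W^{k,q}_0(\Omega)$ carries the order of $L^q(\Omega)$, and its dual $W^{-k,p}(\Omega)$ carries the dual cone. In this section $V_+$ denotes this dual cone and $V$ its span.

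We use the following form of the spectral synthesis theorem for Sobolev spaces \cite[Theorem~9.1.3]{AH}, which needs no assumption on $\Omega$.
\begin{itemize}
    \item[(S)] For each $v \in W^{k,q}_0(\Omega)$, each compact $F \subseteq \Omega$, and each $\varepsilon > 0$ there is $\eta \in C_c^\infty(\Omega)$ with $0 \le \eta \le 1$, $\eta = 1$ on $F$, and $\norm{v - \eta v}_{W^{k,q}} < \varepsilon$.
\end{itemize}
By~(S) and mollification, the positive test functions are dense in the cone of $W^{k,q}_0(\Omega)$. So $V_+$ consists of the positive Radon measures on $\Omega$ that belong, as distributions, to $W^{-k,p}(\Omega)$. Thus $V$ is an ordered subspace of the vector lattice $\mathcal{M}(\Omega) := C_c(\Omega)'$ of real Radon measures.

\begin{theorem}
    \label{thm:sobolev}
    For every non-empty open set $\Omega \subseteq \bbR^d$ the following are equivalent.
    \begin{enumerate}[\upshape (i)]
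        \item The span $V$ of the cone of $W^{-k,p}(\Omega)$ is a vector lattice.
        \item $V$ is a lattice ideal in $\mathcal{M}(\Omega)$.
        \item $V$ is a KB-space.
        \item The cone of $W^{k,q}_0(\Omega)$ is generating.
    \end{enumerate}
    If they hold, then $L^p(\Omega)$ is a lattice ideal in $V$ and the embedding is a lattice homomorphism.
\end{theorem}

\begin{proof}
    Assertion~(ii) says that $V_+$ contains each measure $\nu$ with $0 \le \nu \le \mu$ for some $\mu \in V_+$. It implies the last sentence of the theorem, as $L^p(\Omega)$ is an ideal in $\mathcal{M}(\Omega)$. Let $(\rho_n)$ be a sequence of positive mollifiers.

    ``(iv) $\Rightarrow$ (ii)'':
    By \cite[Theorem~2.37]{AT} there is $C > 0$ such that each $\phi \in C_c^\infty(\Omega)$ satisfies $\modulus{\phi} \le v$ for some $v \in W^{k,q}_0(\Omega)$ with $\norm{v} \le C \norm{\phi}$. Take $\eta$ from~(S) with $F = \supp \phi$, so that $\modulus{\phi} \le \eta v$. For $0 \le \nu \le \mu \in V_+$ we get
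    \[
        \Big\lvert \int \phi \dx \nu \Big\rvert
        \le \lim_n \int \rho_n \star \modulus{\phi} \dx \mu
        \le \lim_n \langle \mu, \rho_n \star (\eta v) \rangle
        \le \norm{\mu} (C \norm{\phi} + \varepsilon).
    \]
    Hence $\nu \in V_+$.

    ``(i) $\Rightarrow$ (ii)'':
    We start with a local observation. Let $0 \le \nu \le \mu \in V_+$ and let $\nu$ have compact support in $\Omega$. Then $\nu \le \chi \mu \in W^{-k,p}(\bbR^d)$ for a suitable $0 \le \chi \in C_c^\infty(\Omega)$. The cone of $W^{k,q}(\bbR^d)$ is generating (see the introduction of \cite{PS}), so the implication just proved gives $\nu \in W^{-k,p}(\bbR^d)$. In particular, $\nu \in V_+$ and $\rho_n \star \nu \to \nu$ in $W^{-k,p}(\Omega)$. We can also approximate $\nu$ by positive measures that are singular to the Lebesgue measure. Indeed, for $0 \le f \in C_c^\infty(\Omega)$ and $h > 0$, the measure
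    \[
        f^h \colon \phi \mapsto h \sum_{i \in \mathbb{Z}} \int_{\bbR^{d-1}} (f\phi)(ih, y) \dx y
    \]
    (without the integral if $d = 1$) is singular and satisfies
    \[
        \lvert \langle f - f^h, \phi \rangle \rvert \le h \norm{\partial_1 (f \phi)}_{L^1} \le C_f\, h \norm{\phi}_{W^{k,q}}.
    \]

    Now let $0 \le \nu \le \mu \in V_+$ be arbitrary. By the Lebesgue decomposition we may assume that $\nu$ is either singular or absolutely continuous. With a partition of unity, write $\nu = \sum_j \nu_j$, where $\nu_j \ge 0$ has compact support in $O_j$ and $(O_j)$ is a locally finite open cover of $\Omega$. Choose $\sigma_j \in V_+$ with compact support in $O_j$ and $\norm{\nu_j - \sigma_j}_{W^{-k,p}} \le 2^{-j}$. We take all $\sigma_j$ absolutely continuous in the first case and singular in the second. Then $\sigma := \sum_j \sigma_j$ is a Radon measure disjoint from $\nu$, and
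    \[
        z := \nu - \sigma = \sum_j (\nu_j - \sigma_j) \in W^{-k,p}(\Omega).
    \]
    As $z \le \mu$, we have $z \in V$. Let $w$ be the supremum of $z$ and $0$ in $V$. The positive part of $z$ in $\mathcal{M}(\Omega)$ is $\nu$, so $w \ge \nu$. For $\chi \in C_c^\infty(\Omega)$ with $0 \le \chi \le 1$, the local observation gives $\chi (w - \nu) \in V_+$. Hence $w - \chi(w - \nu)$ lies in $V$. It dominates $\nu$, thus $z$ and $0$, and thus $w$. So $\chi(w - \nu) = 0$ for all such $\chi$, and $\nu = w \in V_+$.

    ``(ii) $\Rightarrow$ (iii)'':
    Suppose that $V_+$ is not normal in $W^{-k,p}(\Omega)$. Then there are $0 \le \nu_j \le \mu_j$ with $\norm{\mu_j} \le 2^{-j}$ and $\norm{\nu_j} \ge j$. Put $\mu := \sum_j \mu_j$. By~(ii), $g \mapsto g\mu$ maps $L^\infty(\mu)$ into $W^{-k,p}(\Omega)$, and it is bounded by the closed graph theorem. But all $\nu_j$ lie in the image of the unit ball, a contradiction. So $V_+$ is normal and $V$ is a Banach lattice by~\ref{F:renorm}. In a reflexive space with normal cone, increasing norm bounded sequences converge \cite[Theorem~2.45]{AT}. By~\ref{F:monotone}, $V$ is a KB-space.

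    ``(iii) $\Rightarrow$ (i), (iv)'':
    Assertion~(i) is clear. The cone of a Banach lattice is normal, and the norms of $V$ and $W^{-k,p}(\Omega)$ are equivalent on $V_+$. So the dual cone of $W^{k,q}_0(\Omega)$ is normal, which is equivalent to~(iv) \cite[Theorems~4.5 and~4.6]{KLS}.
\end{proof}

Condition~(iv) always holds for $k = 1$. For higher orders it was studied by Ancona \cite{Ancona}, who treated Lipschitz domains and the case $q > d$, and by Wannebo \cite[Theorem~6.20]{Wannebo}. Their sufficient conditions can be inserted into Theorem~\ref{thm:sobolev}. In the other direction, the theorem shows that the conclusion of \cite[Theorem~3.2]{AGS} is false if one assumes only a continuous boundary. The mechanism in the following illustration is known: for $k = 2$, positive functions can satisfy a Hardy inequality that fails for general ones (see \cite[Section~5]{Wannebo}).

\begin{example}
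    The domain $\Omega := \{(y,t) \in \bbR^2 \times \bbR : \modulus{y} < 1, \ -\modulus{y}^{1/2} < t < 1\}$ is bounded and has continuous boundary. We show that the cone of $W^{-2,2}(\Omega)$ does not span a vector lattice.

    Every even function $w \in C_c^\infty(\bbR^2 \setminus \{0\})$ satisfies
    \[
        \int w^2 \modulus{y}^{-4} \le \int \modulus{\nabla w}^2 \modulus{y}^{-2} \le \int \lvert \nabla^2 w \rvert^2.
    \]
    The first estimate is Hardy's inequality on rays. The second is Wirtinger's inequality on circles, on which the odd function $\nabla w$ has mean zero. For $v \in C_c^\infty(\Omega)$ and $t < 0$ we may take $w(y) = v(y,t) + v(-y,t)$, and obtain
    \[
        \int_{\{t<0\}} \big(v(y,t) + v(-y,t)\big)^2 \modulus{y}^{-4} \le 4 \lVert \nabla^2 v \rVert_{L^2}^2.
    \]
    By Fatou's lemma this extends to $v \in W^{2,2}_0(\Omega)$. Suppose that~(iv) holds. Applying the estimate to a majorant $v \ge \modulus{u}$ of comparable norm, we get $\int_{\{t<0\}} u^2 \modulus{y}^{-4} \le C \norm{u}_{W^{2,2}}^2$ for all $u \in W^{2,2}_0(\Omega)$.

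    Let $\psi \in C_c^\infty(\bbR^2 \setminus \{0\})$, $0 \ne \zeta \in C_c^\infty(-\infty,0)$, and $\ell > 0$. For small $\varepsilon > 0$, the function $u(y,t) := \psi(y/\varepsilon)\, \zeta(t/(\ell\varepsilon))$ lies in $C_c^\infty(\Omega)$. Letting $\varepsilon \downarrow 0$ and then $\ell \to \infty$ yields $\int \psi^2 \modulus{y}^{-4} \le C \int \lvert \nabla^2 \psi \rvert^2$. Now take $\psi(y) = y_1 \zeta(n^{-1} \log\modulus{y})$. The left hand side equals $\pi n \int \zeta^2$, while the right hand side is $O(1/n)$. So~(iv) fails, and hence so does~(i).
\end{example}

\section{Outlook}

For a given semigroup, Theorem~\ref{thm:main} provides exact criteria. The class of Banach lattices on which \emph{every} positive semigroup yields a lattice is determined here only within the separable spaces. In general it contains all Dedekind complete spaces, but not all Dedekind $\sigma$-complete ones. It also contains $\ell^\infty / c_0$, which is not Dedekind $\sigma$-complete, because all generators on this space are bounded \cite{Lotz}. By Proposition~\ref{prop:stable} it does not contain $(\ell^\infty/c_0) \oplus c_0$, so it is not even closed under direct sums.

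\begin{openproblem}
    Which non-separable Banach lattices $X$ have the property that $\linSpan(X_{-1,+})$ is a vector lattice for every positive $C_0$-semigroup on $X$?
\end{openproblem}

\end{document}
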